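# The Space of Conversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space needed by higher-order programs is usually studied one abstract machine at a time. For simply typed terms one can also ask what *every* algorithm needs, as a function of the order $r$ of the types. Normalization climbs a tower of about $r$ exponentials. Terui showed that intersection types halve this height when the result is a Boolean. For the basic problem of deciding whether two terms are convertible, the known bounds left the height anywhere between the two.

We show that the halving is lost: conversion at order $r$ is $(r-3)$-EXPSPACE-hard, and it belongs to $(r-2)$-EXPSPACE. For Böhm-tree approximation, its inequational form, we obtain the exact bound, $(r-2)$-EXPSPACE-completeness. The lower bound for conversion represents truth values as pairs of trees that differ. It also applies to fixed programs on Church-encoded strings. These recognize only regular languages when they answer with a Boolean. We prove that they recognize exactly the elementary languages when two outputs are compared.

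## I. Introduction

A functional program may describe an object much larger than any memory. An evaluator need not build that object, since it can explore it piece by piece and recompute whatever it did not store. A theory of space for the λ-calculus has to say how much can be saved in this way.

*Space, Machine by Machine.* Accattoli, Dal Lago, and Vanoni [1] answer this question for the interaction abstract machine (IAM). They measure its space exactly by means of tree intersection types, and find that recursion makes it costly on the usual encoding of Turing machines. Reasonable space measures have since been obtained from an environment machine [2] and from the terms themselves [3]. Such results say how to account for space. They do not say whether a large space consumption is due to the evaluator or to the task.

*Orders and Towers.* The second question has a sharp form for simply typed terms. Deciding whether two of them are convertible is not elementary [4, 5, 6], and the parameter responsible is the order of their types. Removing the redexes of one order costs one exponential [7], so normalization at order $r$ costs a tower of height about $r$.

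*Evaluating Without Normalizing.* Normalization is not always the best method. After Schubert's study of the lowest orders [8], Terui [9] proved the following.

> Deciding whether a closed Boolean term normalizes to *true* is $k$-EXPTIME-complete at order $2k+2$, and $k$-EXPSPACE-complete at order $2k+3$.

His algorithms replace half of the tower by evaluation in a finite model, presented through intersection types. They apply because the output is observed through finitely many possibilities. Conversion compares two outputs of unbounded size. To our knowledge, the best lower bound for it at a fixed order was the Boolean one, which left a gap of about $r/2$ exponentials.

### A. Contributions of the Paper

We reduce that gap to one exponential for conversion, and close it for approximation.

| Order | Boolean evaluation [9] | Conversion | Approximation |
|---|---|---|---|
| 4 | EXPTIME-complete | EXPSPACE-hard | 2-EXPSPACE-complete |
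| 5 | EXPSPACE-complete | 2-EXPSPACE-hard | 3-EXPSPACE-complete |
| 8 | 3-EXPTIME-complete | 5-EXPSPACE-hard | 6-EXPSPACE-complete |
| $r\ge3$ | height $\lfloor r/2\rfloor-1$ | $(r-3)$-EXPSPACE-hard | $(r-2)$-EXPSPACE-complete |

Conversion is a special case of approximation, so the last column also bounds it from above.

*Conversion Does Not Collapse.* The main result is the lower bound for conversion (Theorem IV.2). It is unconditional and independent of any machine. No use of interaction, sharing, or semantics can bring conversion down to the cost of Boolean evaluation.

*Truth as Difference.* A simply typed program can add large integers, but it cannot branch on whether two of them are equal. Our programs never branch. They produce two trees of the same shape, which differ exactly when a given condition holds. Such pairs are closed under conjunction and disjunction, and they can compare integers represented at order *one*. This suffices to simulate Turing machines.

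*Fixed Programs.* The construction is uniform in the input. It gives a characterization of the elementary languages by pairs of simply typed programs (Theorem IV.3), where single Boolean programs give only the regular ones [10].

*What Is Not Proved.* Our two bounds for conversion are one exponential apart, and we do not know which is right. The paper also does not address the conjecture, discussed in [1], that the IAM yields a reasonable cost model for untyped terms.

*Proofs.* The body gives the constructions and the statements. Complete proofs follow in the Appendix.

## II. Orders, Towers, and Comparisons

Types are $\sigma::=o\mid\sigma\to\sigma$, with
$$\mathrm{ord}(o)=0,\qquad \mathrm{ord}(\sigma\to\tau)=\max\{\mathrm{ord}(\sigma)+1,\ \mathrm{ord}(\tau)\}.$$
Terms are explicitly typed, may be open, and may contain a constant $\Omega:o$. The *order of a term* is the largest order of the type of a sub-term. We write $F^k(X)$ for $F(\cdots(F\,X))$ with $k$ copies of $F$, and $\mathrm{nf}(t)$ for the η-long β-normal form of $t$.

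Let $\exp_0(m)=m$ and $\exp_{k+1}(m)=2^{\exp_k(m)}$. The class $k$-EXPSPACE is deterministic space $\exp_k(n^{O(1)})$, so that $0$-EXPSPACE is PSPACE. Hardness refers to polynomial-time many-one reductions.

*Two Problems.* We write $t\sqsubseteq u$ if $\mathrm{nf}(t)$ is obtained from $\mathrm{nf}(u)$ by replacing some sub-terms of type $o$ with $\Omega$. This is the usual order on Böhm trees. For fixed $r$, the inputs below are two terms of the same type and of order at most $r$.

- $\mathrm{Approx}_r$ asks whether $t\sqsubseteq u$.
- $\mathrm{Conv}_r$ asks whether $t=_{\beta\eta}u$, for terms without $\Omega$.

On terms without $\Omega$ the two questions coincide.

*Iteration.* Both lower bounds iterate a function many times. The lower the order of the values it acts on, the more iterations one can afford. The next lemma is standard, and we need its exact count.

**Lemma II.1 (Iteration).** *Let $\rho$ be a type of order $j<r$, let $m\ge1$, and put $s=\exp_{r-j-1}(m)$. For all $F:\rho\to\rho$ and $X:\rho$ of order at most $r$, there is a term $\mathsf{iter}(F,X)$ of order at most $r$ such that*
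$$\mathsf{iter}(F,X)=_\beta F^s(X).$$
*For fixed $r$ and $\rho$, it has size $O(m|F|+|X|)$ and can be written in polynomial time.*

Approximation will iterate at order $j=1$, and conversion at order $j=2$.

## III. Truth as Difference

*From Polynomials to Trees.* Represent a condition by a pair of integers that differ when it holds. Conjunction is then the product of two differences, a device used for polynomial automata [11]. On Church numerals, which have order two, this would give a lower bound one exponential weaker than ours. We save that exponential by replacing the product with substitution of trees into trees.

Fix variables $b:o\to o\to o$ and $e:o$. A *tree* is a term of type $o$ built by application from $b$, $e$, and variables of type $o$. We give two names to one type of order one, $\mathsf N=\mathsf S=o\to o\to o$. The type $\mathsf N$ holds *numerals*, which are combs with a variable label:
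$$\bar p=\lambda y z.\,(b\,y)^p(z),\qquad p\oplus q=\lambda yz.\,p\,y\,(q\,y\,z).$$
Clearly $\bar p\oplus\bar q=_\beta\overline{p+q}$. The type $\mathsf S$ holds the *selectors* $\mathsf{fst}=\lambda xy.x$ and $\mathsf{snd}=\lambda xy.y$. Finally, let
$$\mathsf{Test}=\mathsf S\to o\to o\to o.$$

**Definition III.1 (Tests).** Let $T:\mathsf{Test}$ be an $\Omega$-free term with free variables among $b,e$. Its *sides* are the trees
$$T_1=\mathrm{nf}(T\,\mathsf{fst}\,x\,y),\qquad T_2=\mathrm{nf}(T\,\mathsf{snd}\,x\,y),$$
where $x,y$ are fresh variables of type $o$. The term $T$ is a *test* if $T_1\{y\leftarrow x\}=T_2\{y\leftarrow x\}$. A test *holds* if $T_1\ne T_2$.

A test never creates a difference. It passes on a difference between its two arguments if it holds, and erases that difference otherwise.

**Lemma III.2 (Transmission).** *Let $T$ be a test and let $L,R$ be trees. Then $\mathrm{nf}(T\,\mathsf{fst}\,L\,R)\ne\mathrm{nf}(T\,\mathsf{snd}\,L\,R)$ if and only if $T$ holds and $L\neq R$.*

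*Connectives.* Three combinators, of order at most three, are enough:
$$\begin{aligned}
\mathsf{neq}&=\lambda p\,q\,\sigma\,x\,y.\ \sigma\,\big(p\,x\,(q\,y\,e)\big)\,\big(q\,x\,(p\,y\,e)\big),\\
\mathsf{and}&=\lambda T\,T'\sigma\,x\,y.\ T\,\sigma\,(T'\,\mathsf{fst}\,x\,y)\,(T'\,\mathsf{snd}\,x\,y),\\
\mathsf{or}&=\lambda T\,T'\sigma\,x\,y.\ b\,(T\,\sigma\,x\,y)\,(T'\sigma\,x\,y).
\end{aligned}$$

**Lemma III.3 (Connectives).** *The term $\mathsf{neq}\,\bar p\,\bar q$ is a test, and it holds if and only if $p\ne q$. If $T,T'$ are tests, then so are $\mathsf{and}\,T\,T'$ and $\mathsf{or}\,T\,T'$. The former holds if and only if both hold, and the latter if and only if at least one holds.*

*An Example.* The sides of $\mathsf{neq}\,\bar2\,\bar1$ are
$$b\,x\,(b\,x\,(b\,y\,e))\qquad\text{and}\qquad b\,x\,(b\,y\,(b\,y\,e)).$$
Both combs have $2+1$ labels, and they switch from $x$ to $y$ at different places. Commutativity of addition is what makes the shapes agree.

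## IV. The Space of Conversion, from Below

Fix $r\ge3$ and $m\ge1$, and put $s=\exp_{r-3}(m)$. Let
$$\mathsf{Pred}=\underbrace{\mathsf N\to\cdots\to\mathsf N}_{11}\to\mathsf{Test}.$$
This type has order two, so Lemma II.1 provides $s$ iterations on it. A *predicate* is a term of type $\mathsf{Pred}$ that gives a test on every tuple of numerals. It thus defines a relation on $\mathbb N^{11}$. We call its arguments $\vec z=z_1,\dots,z_{11}$, and write $\vec z[i\mapsto\alpha]$ for the tuple whose $i$-th entry is replaced by $\alpha$.

*Quantifiers.* Each iteration chooses one binary digit of the quantified number. For $\mathsf{op}\in\{\mathsf{or},\mathsf{and}\}$ let
$$H_i^{\mathsf{op}}=\lambda P\,\vec z.\ \mathsf{op}\ \big(P\,\vec z[i\mapsto z_i\oplus z_i]\big)\ \big(P\,\vec z[i\mapsto z_i\oplus z_i\oplus\bar1]\big),$$
and define
$$\exists_iP=\lambda\vec z.\ \mathsf{iter}(H_i^{\mathsf{or}},P)\ \vec z[i\mapsto\bar0],\qquad
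\forall_iP=\lambda\vec z.\ \mathsf{iter}(H_i^{\mathsf{and}},P)\ \vec z[i\mapsto\bar0].$$

**Lemma IV.1 (Quantifiers).** *If $P$ is a predicate, then $\exists_iP$ and $\forall_iP$ are predicates, which define $\exists z_i<2^s.\,P$ and $\forall z_i<2^s.\,P$. Applying $\mathsf{iter}$ twice in their definition changes the bound to $2^{2s}$.*

*Equality from Inequality.* Tests have no negation, but bounded equality can be expressed without it. For linear expressions $\alpha,\beta$ with natural coefficients, not containing $z_{11}$, let $\alpha\doteq\beta$ be the formula
$$\forall z_{11}<2^{2s}.\quad \alpha+z_{11}+1\ne\beta\ \wedge\ \beta+z_{11}+1\ne\alpha .$$
It is equivalent to $\alpha=\beta$ whenever both values are at most $2^{2s}$.

*Turing Machines.* A configuration on $s$ binary cells is a triple of numbers below $2^s$: the state and the two halves of the tape. One step is described by linear equations. Savitch's recursion [12] then defines reachability with $3s$ further iterations on $\mathsf{Pred}$. The use of bounded arithmetic to describe computations follows Fischer and Rabin [13].

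**Theorem IV.2 (Lower bound for conversion).** *For every $r\ge3$, $\mathrm{Conv}_r$ is $(r-3)$-EXPSPACE-hard. This holds already for closed terms of type $(o\to o\to o)\to o\to o$, and for β-conversion as well as for βη-conversion.*

*Fixed Programs.* The Church encoding of $w=w_1\cdots w_n\in\{0,1\}^*$ at a type $\sigma$ is
$$\bar w=\lambda f_0f_1x.\ f_{w_1}(\cdots(f_{w_n}x))\ :\ \mathsf{Str}[\sigma],$$
where $\mathsf{Str}[\sigma]=(\sigma\to\sigma)\to(\sigma\to\sigma)\to\sigma\to\sigma$. Hillebrand and Kanellakis [10] proved that closed terms from $\mathsf{Str}[\sigma]$ to the Booleans, for varying $\sigma$, decide exactly the regular languages. Our reduction uses its input only to count iterations and to build one numeral, and $\bar w$ can do both.

**Theorem IV.3 (Comparing two programs).** *A language $L\subseteq\{0,1\}^*$ is elementary if and only if there are types $\sigma,\tau$ and closed $\Omega$-free terms $t,u:\mathsf{Str}[\sigma]\to\tau$ such that*
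$$L=\{\,w\mid t\,\bar w=_{\beta\eta}u\,\bar w\,\}.$$

## V. Comparing by Recomputation

Writing out the normal forms takes a tower of height $r$. We save one exponential by never contracting the redexes of order one, and another by never storing the result of contracting those of order two. The ingredients are classical. For first-order tree grammars, the corresponding PSPACE bound is in [14].

*Long Terms.* A *long term* has the form $\lambda\vec x.\,h\,u_1\cdots u_k$. Here the application has type $o$, the $u_i$ are long, and $h$ is a variable, $\Omega$, or a long term with exactly $k\ge1$ initial binders. In the last case the application is a *redex*, and its order is that of the type of $h$. A redex is contracted by substituting all its $k$ arguments at once. The size of a long term is its number of occurrences of variables, binding or not, and of $\Omega$.

**Proposition V.1 (One order).** *Let $j\ge2$ be fixed, and let $t$ be a long term of size $m$ whose redexes have order at most $j$. Then $t$ reduces to a long term of size at most $2^m$ whose redexes have order less than $j$. Any symbol of this term can be computed in space $O(m^2)$.*

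*Walking Without a Log.* A redex of order one only shares sub-terms of type $o$. A branch of the normal form can be followed by jumping from a shared variable to its argument. The IAM of [1] keeps a log entry for every argument that encloses its position, in order to backtrack. Our walk never comes back, so it keeps no log. Bound variables are compared by guessing in advance the one binder that will matter.

**Proposition V.2 (Order one).** *For long terms $t,u$ whose redexes all have order one, $t\not\sqsubseteq u$ is decidable in nondeterministic logarithmic space.*

**Theorem V.3 (Upper bound).** *For every $r\ge2$, $\mathrm{Approx}_r$ and $\mathrm{Conv}_r$ are in $(r-2)$-EXPSPACE.*

## VI. The Exact Space of Approximation

For approximation, this algorithm is optimal. We adapt the classical description of Turing machine runs by two pushdown checks [15]. A branch of a tree spells a sequence of configurations, every second one reversed. One term checks that each configuration is followed by its successor. The other checks that each successor is copied correctly. Sub-terms of type $o$ act as the stack, so only iteration at order one is needed.

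The first term stops with $\Omega$ when its check fails. The second continues with a full tree when its check fails, and ends with $\Omega$ otherwise. Approximation therefore fails exactly when some branch passes both checks. The asymmetry between the two terms is essential, which is why conversion needed a different idea.

**Theorem VI.1 (Exact bound for approximation).** *For every $r\ge2$, $\mathrm{Approx}_r$ is $(r-2)$-EXPSPACE-complete.*

## VII. On the (Un)Avoidable Space of Higher-Order Terms

*All Machines at Once.* The space hierarchy theorem turns hardness into an unconditional bound.

**Corollary VII.1.** *Let $r\ge4$.*

1. *For some $\varepsilon>0$, no algorithm decides $\mathrm{Conv}_r$ in space $O(\exp_{r-3}(n^\varepsilon))$.*
2. *If $\mathrm{Conv}_r$ reduces in polynomial time to Boolean evaluation at order $r'$, then $r'\ge 2r-4$.*

The first point applies to every conversion checker, whatever its representation of terms. The second shows that a finite observation of the output can replace a comparison only at the price of nearly doubling the order.

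*Comparison in Related Works.* Xiao and Sun [16] use arithmetic on numerals of order two to prove that equivalence is undecidable for recursion schemes. That result is the closest in spirit to Theorem IV.2, since it also computes through the comparison of two outputs. It concerns terms with fixed points. Our terms have none, so the problem is decidable and the issue is its cost at each order.

*The Remaining Exponential.* By Proposition V.1, $r-3$ exponentials reduce $\mathrm{Conv}_r$ to conversion of long terms with redexes of order at most three. If the latter problem is in PSPACE, then Theorem IV.2 is tight for every $r$. It includes equality of words given by exponentially long straight-line programs, described succinctly. For such words we know no polynomial-space algorithm.

## VIII. Conclusions

Intersection types can halve the tower needed to evaluate a simply typed term, but no method can do so for comparing two terms. Conversion at order $r$ needs a tower of space of height at least $r-3$. Height $r-2$ suffices, and is necessary for approximation. The lower bound comes from a small mechanism: a difference between two trees can carry the result of a computation that neither program is able to observe.

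Two questions remain. One is the exact height for conversion. The other is whether the worst-case bound of Section V can be refined into a term-by-term measure, as tree types do for the IAM.

## Appendix A. Proof of Lemma II.1

Let $\tau_0=\rho$ and $\tau_{k+1}=\tau_k\to\tau_k$, so that $\tau_k$ has order $j+k$. Define terms $G_k:\tau_k$ by
$$G_0=X,\qquad G_1=F,\qquad G_k=\lambda fx.\,f(f\,x)\quad(k\ge2).$$
With $h=r-j\ge1$, set
$$\mathsf{iter}(F,X)=G_h^m(G_{h-1})\,G_{h-2}\cdots G_0 .$$
This term has order at most $r$ and the stated size. For $k\ge2$, induction on $p$ gives
$$G_k^p(G_{k-1})\,G_{k-2}=_\beta G_{k-1}^{2^p}(G_{k-2}).$$
Using this equation $h-1$ times yields $G_1^{\exp_{h-1}(m)}(G_0)=F^s(X)$. ∎

## Appendix B. Proofs from Section III

*Proof of Lemma III.2.* The two normal forms are $T_1$ and $T_2$ with $L,R$ simultaneously substituted for $x,y$. The sides become equal when $x$ and $y$ are identified. Hence there is one tree $C$ with $k$ holes such that
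$$T_1=C\langle v_1,\dots,v_k\rangle,\qquad T_2=C\langle v'_1,\dots,v'_k\rangle,$$
where every $v_i$ and $v'_i$ is $x$ or $y$. After substitution, the trees differ if and only if some hole receives different trees. This happens if and only if $v_i\ne v'_i$ for some $i$ and $L\ne R$. ∎

*Proof of Lemma III.3.* The sides of $\mathsf{neq}\,\bar p\,\bar q$ are combs ending in $e$, with label sequences $x^py^q$ and $x^qy^p$. They coincide once $x$ and $y$ are identified, and they differ if and only if $p\ne q$.

The sides of $\mathsf{or}\,T\,T'$ are $b\,T_i\,T'_i$ for $i=1,2$, and the claim is immediate.

The sides of $\mathsf{and}\,T\,T'$ are $T_i\{x\leftarrow T'_1,\ y\leftarrow T'_2\}$. Identifying $x$ and $y$ turns $T'_1$ and $T'_2$ into the same tree $U$. The sides then become $T_i\{x\leftarrow U,\ y\leftarrow U\}$, which are equal because $T$ is a test. So the term is a test. By Lemma III.2 with $L=T'_1$ and $R=T'_2$, it holds if and only if both $T$ and $T'$ hold. ∎

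## Appendix C. Proofs from Section IV

*Proof of Lemma IV.1.* By Lemma III.3, $H_i^{\mathsf{or}}$ maps predicates to predicates. Induction on $k$ shows that $(H_i^{\mathsf{or}})^k(P)$ holds at a tuple $\vec p$ if and only if $P$ holds at $\vec p[i\mapsto 2^kp_i+v]$ for some $v<2^k$. In the inductive step, $2p_i$ accounts for the offsets $v<2^k$, and $2p_i+1$ for the offsets $2^k\le v<2^{k+1}$.

Take $p_i=0$ and $k=s$ or $k=2s$. The proof for $\forall_i$ is the same, with "all" in place of "some". ∎

Thus any fixed formula built from inequalities between linear expressions, $\wedge$, $\vee$, and these bounded quantifiers is defined by a predicate. Below we identify formulas with their predicates.

*Proof of Theorem IV.2.* Let $L$ be in $(r-3)$-EXPSPACE. Its complement is decided by a deterministic machine $M$ with one two-way infinite tape over $\{0,1\}$, where $0$ is the blank. The input $w$ is written as $1w_11w_2\cdots1w_n$, starting under the head.

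Choose a polynomial $m=m(n)$ such that, for $s=\exp_{r-3}(m)$:

- $s\ge2$;
- the states of $M$ are numbers below $2^s$;
- the input and all visited cells lie within $s$ consecutive cells.

*Configurations.* A configuration is a triple $(q,x,y)$. Here $q$ is the state, $x$ is the tape strictly to the left of the head, and $y$ is the rest of the tape. Both halves are read in binary, with the least significant digit nearest to the head. Call a triple *small* if its entries are below $2^s$. The run on $w$ consists of small triples and starts from $(q_0,0,y_w)$, where
$$y_w=\sum_{i=1}^n4^{i-1}(1+2w_i).$$

*One step.* We describe a step from $(z_1,z_2,z_3)$ to $(z_4,z_5,z_6)$. Consider the transition that reads $a$ in state $q$, writes $a'$, and enters $q'$. If it moves right, its formula is
$$z_1\doteq q\ \wedge\ z_4\doteq q'\ \wedge\ z_3\doteq2z_6+a\ \wedge\ z_5\doteq2z_2+a'.$$
If it moves left, its formula is
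$$z_1\doteq q\ \wedge\ z_4\doteq q'\ \wedge\bigvee_{d\in\{0,1\}}\exists z_{10}<2^s.\ \big(z_3\doteq2z_{10}+a\ \wedge\ z_2\doteq2z_5+d\ \wedge\ z_6\doteq4z_{10}+2a'+d\big).$$
Let $B$ be the disjunction of these formulas over all transitions, together with $z_1\doteq z_4\wedge z_2\doteq z_5\wedge z_3\doteq z_6$.

On small triples, all compared values are below $2^{s+2}\le2^{2s}$, so $\doteq$ is equality. Hence $B$ says that the second triple follows from the first in at most one step.

*Reachability.* Write $P(\alpha_1,\dots,\alpha_6)$ for $P$ applied to these six arguments and five copies of $\bar0$. Define
$$\mathsf{Mid}=\lambda P.\ \exists_7\exists_8\exists_9\Big(\lambda\vec z.\ \mathsf{and}\ P(z_1,z_2,z_3,z_7,z_8,z_9)\ P(z_7,z_8,z_9,z_4,z_5,z_6)\Big).$$
By Lemmas III.3 and IV.1 and induction on $k$, $\mathsf{Mid}^k(B)$ is a predicate. On small triples, it says that there is a path of at most $2^k$ steps through small triples. There are $2^{3s}$ small triples, so
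$$\mathsf{Reach}=\mathsf{iter}(\mathsf{Mid},\mathsf{iter}(\mathsf{Mid},\mathsf{iter}(\mathsf{Mid},B)))$$
defines reachability through small triples.

*The two terms.* For $a\in\{0,1\}$ let $E_a=\lambda p.\ p\oplus p\oplus p\oplus p\oplus\overline{1+2a}$. The term $Y_w=E_{w_1}(\cdots(E_{w_n}\bar0))$ has size $O(n)$ and is β-convertible to $\overline{y_w}$. With $q_f$ the accepting state, put
$$T=\Big(\exists_5\exists_6\big(\lambda\vec z.\ \mathsf{Reach}(\overline{q_0},\bar0,Y_w,\overline{q_f},z_5,z_6)\big)\Big)\ \bar0\cdots\bar0 .$$
This is a test, and it holds if and only if $M$ accepts $w$. Let
$$t=\lambda b\,e.\ T\ \mathsf{fst}\ e\ (b\,e\,e),\qquad u=\lambda b\,e.\ T\ \mathsf{snd}\ e\ (b\,e\,e).$$
By Lemma III.2, $t$ and $u$ are convertible if and only if $M$ does not accept $w$, that is, if and only if $w\in L$. Their β-normal forms are already η-long, so β and βη agree on them.

Outside $\mathsf{iter}$, all sub-terms have types of order at most three. Every use of $\mathsf{iter}$ is at the type $\mathsf{Pred}$, so $t$ and $u$ have order at most $r$. The number and the nesting of these uses depend only on $M$. Hence $t$ and $u$ can be written in polynomial time. ∎

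*Proof of Theorem IV.3.* For fixed $t,u$, the terms $t\,\bar w$ and $u\,\bar w$ have bounded order and size $O(|w|+1)$. Theorem V.3 then shows that $L$ is elementary.

Conversely, let $L$ be elementary. There are constants $h\ge2$ and $c\ge1$, and a machine $M$ as above, for which $s=\exp_{h-1}(n+c)$ meets the three requirements. We modify the preceding construction so that it depends on $w$ only through a variable $v:\mathsf{Str}[\tau_{h-1}]$. The types $\tau_k$ are those of Appendix A, with $\rho=\mathsf{Pred}$.

First, replace each $\mathsf{iter}(F,X)$ by
$$G_h^c\,(v\,G_h\,G_h\,G_{h-1})\ G_{h-2}\cdots G_0 .$$
For $v=\bar w$, this is the term of Appendix A with $m=n+c$, up to β.

Second, note that $\tau_{h-1}$ has the form $\alpha_1\to\cdots\to\alpha_k\to\mathsf N$, because $\mathsf{Pred}$ ends in $o\to o\to o$. Let $\hat E_a=\lambda g\,\vec x.\,E_a(g\,\vec x)$, and let $d_i:\alpha_i$ be the term that discards its arguments and returns $e$. Replace $Y_w$ by
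$$v\ \hat E_0\ \hat E_1\ (\lambda\vec x.\bar0)\ d_1\cdots d_k ,$$
which is β-convertible to $Y_w$ for $v=\bar w$.

Abstracting $v$ in the two resulting terms gives the required programs. ∎

## Appendix D. Proofs from Section V

We encode a long term as a parenthesized string with binary de Bruijn indices. Types are erased, but each block of binders is labelled with the order of its abstraction. Substitution preserves these labels.

*Proof of Proposition V.1.* Repeatedly contract the leftmost redex of order $j$ that contains no other redex of order $j$.

*Number of steps.* Every substituted variable is the head of a full application, so the result is long. A new redex arises only where an abstraction replaces such a variable, and its order is less than $j$. The contractum has type $o$, so it creates no redex with its context. No redex of order $j$ is copied. Thus each step removes exactly one redex of order $j$, and at most $m$ steps occur.

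*Sizes.* Consider a sub-term $\lambda\vec x.\,h\,u_1\cdots u_k$ of $t$, with $a$ binders in $\vec x$ and parts $h,u_1,\dots,u_k$ of sizes $p_0,\dots,p_k\ge1$. We show by induction that its size is at most $2^{a+\sum p_i}$, up to the contraction of an enclosing redex. Its parts have sizes at most $2^{p_i}$ by induction.

- While its own application is not contracted, its size is at most $a+\sum_i2^{p_i}$.
- Just after that contraction, its size is at most $a+2^{p_0}\max_{i\ge1}2^{p_i}$, and no further step occurs inside it.

Both quantities are at most $2^{a+\sum p_i}$. Hence all intermediate terms have size at most $2^m$, and their encodings have length $2^{O(m)}$.

*Space.* One step is computable in space logarithmic in its input. A constant number of counters suffices to locate the redex, find the binder of an occurrence, and copy an argument while shifting its indices. Let the step be the identity when no redex of order $j$ remains.

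Compose $m$ copies of this transducer in the usual way: whenever a copy needs an input symbol, it recomputes that symbol by running the previous copy. Each copy uses space $O(m)$, for a total of $O(m^2)$. ∎

*Proof of Proposition V.2.* Name each binder by its position, so that all names are distinct. Every redex has the form $(\lambda\vec x.\,v)\,\vec u$, with all $x_i$ and $u_i$ of type $o$. The normal form is obtained compositionally, using
$$\mathrm{nf}\big((\lambda\vec x.\,v)\,\vec u\big)=\mathrm{nf}(v)\{\vec x\leftarrow\mathrm{nf}(\vec u)\}.$$
No renaming is needed, because no free variable of $\vec u$ has its binder inside $v$.

*The walk.* Start at the body of the term, after crossing its initial block of binders. Move between occurrences of type $o$ as follows.

1. From a redex, go to the body of its abstraction.
2. From a variable bound by a redex, go to the corresponding argument.
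3. Otherwise the occurrence is $h\,u_1\cdots u_k$, where $h$ is $\Omega$ or a variable not bound by a redex. One may *descend* to the body of any $u_i$, crossing its possibly empty block of binders.

By the displayed equation and induction on the term, the sequences of descents are exactly the branches of the normal form, with the same heads and the same blocks.

Each move goes strictly forward in the pre-order of the syntax tree. Hence a walk terminates and crosses each block at most once. In particular, the name of a bound head identifies the descent at which it was bound. We count the initial block as descent $0$.

*The comparison.* Say that two heads *agree* if they are the same free variable, or if they are the $i$-th variables of blocks crossed at the same descent. Then $t\not\sqsubseteq u$ if and only if some sequence of descents, possible in both terms, ends at a head of $t$ that is not $\Omega$ and does not agree with the head of $u$.

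Guess this sequence one descent at a time, keeping one position in each term. At one guessed descent, also store the positions of the two blocks crossed. At a guessed final node, accept in either of two cases:

- The head of $t$ is a free variable, and the head of $u$ is not that variable.
- The head of $t$ is the $i$-th variable of its stored block, and the head of $u$ is not the $i$-th variable of its stored block.

This decides the stated condition, using a constant number of positions and counters. ∎

*Proof of Theorem V.3.* Since types are explicit, η-expansion turns the input into long terms of size at most $m_0=n^{O(1)}$, in polynomial time and without raising the order. Apply Proposition V.1 for $j=r,\dots,3$, storing the results. This gives terms of size at most $m=\exp_{r-2}(m_0)$, with redexes of order at most two.

Do not store the result for $j=2$. It has length $2^{O(m)}$, and each of its symbols is available in space $O(m^2)$. By Savitch's theorem, the algorithm of Proposition V.2 can be run on it deterministically in space $O(m^2)$. Finally, $m^2\le\exp_{r-2}(n^{O(1)})$. ∎

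## Appendix E. Proof of Theorem VI.1

Membership is Theorem V.3. For hardness, let $L$ be in $(r-2)$-EXPSPACE. Let $M$ be a deterministic one-tape machine for its complement, using at most $s=\exp_{r-2}(m)$ cells beyond its input, with $m$ polynomial in $n=|w|$. We assume that, on acceptance, $M$ clears its tape, returns to the first cell, and stays there forever.

Put $\ell=s+n+1$. Configurations are words of length $\ell$ over an alphabet $\Delta=\{a_1,\dots,a_k\}$. The initial and accepting configurations are
$$I=(q_0,\square)\,w\,\square^s,\qquad A=(q_f,\square)\,\square^{n+s}.$$
With $\Theta=k^\ell$, the machine accepts if and only if it is in configuration $A$ after exactly $\Theta$ steps.

Use a free variable $c:o^k\to o$, whose arguments are indexed by $\Delta$. A normal form built from $c$ and $\Omega$ is determined by its set of $c$-nodes, a subset of $\Delta^*$. On such normal forms, $\sqsubseteq$ is inclusion of these sets.

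All iterations below are on types of order one. We write $F^\ell(X)$ for the short term $F^{n+1}(\mathsf{iter}(F,X))$.

*Checking a fixed word.* Let $W_\epsilon=\lambda yz.y$, and let
$$\mathsf{cons}_a=\lambda W\,y\,z.\ c\ z\cdots(W\,y\,z)\cdots z,$$
with $W\,y\,z$ in position $a$. For $W_{av}=\mathsf{cons}_aW_v$, the tree $W_v\,y\,z$ reaches $y$ along $v$, and reaches $z$ at the first deviation from $v$. The terms $W_I$ and $W_A$ have polynomial size, using $\mathsf{iter}(\mathsf{cons}_\square,W_\epsilon)$ for the last $s$ blanks.

*Checking a pair of words.* Let $\mathcal A$ be a complete deterministic automaton over $\Delta\times\Delta$, with states $1,\dots,g$, initial state $1$, and transition function $\delta$. Define
$$\mathsf{Push}=\lambda P\,x_1\cdots x_g.\ c\ (P\,\vec x^{\,a_1})\cdots(P\,\vec x^{\,a_k}),\qquad
x_q^{\,a}=c\ x_{\delta(q,(a,a_1))}\cdots x_{\delta(q,(a,a_k))}.$$
Let $P_i=\mathsf{Push}^i(\lambda\vec x.x_1)$. We claim that $P_i\,\vec x$ normalizes to a full tree of depth $2i$. For $X,Y\in\Delta^i$, its leaf at $X\,Y^{\mathrm{rev}}$ is $x_q$, where $q$ is the state reached by $\mathcal A$ on the pair $(X,Y)$ read from right to left.

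The claim follows by induction on $i$. The branch $a\,X\,Y^{\mathrm{rev}}a'$ enters $P_i\,\vec x^{\,a}$, reaches $x_q^{\,a}$, and ends at $x_{\delta(q,(a,a'))}$.

Let $C_{\mathcal A}\,y\,z$ be $P_\ell\,\vec x$, with $x_q=y$ for accepting $q$ and $x_q=z$ otherwise. We use two automata. The first gives $C_{\mathrm{succ}}$, and accepts when $X$ is a configuration with successor $Y$. The second gives $C_{\mathrm{eq}}$, and accepts when $X=Y$.

*The two terms.* Let $\mathsf{Times}_p=\lambda fy.\,f^p(y)$. Then $\mathsf{Times}_p^\ell(f)\,y=_\beta f^{p^\ell}(y)$. Put $D=(2\Theta+1)\ell$ and
$$\top=\mathsf{Times}_{8k}^\ell(\lambda z.\,c\,z\cdots z)\ \Omega .$$
Since $(8k)^\ell\ge4\ell\Theta>D$, every word of length at most $D$ is a $c$-node of $\top$. Define
$$\begin{aligned}
t&=\mathsf{Times}_k^\ell(\lambda y.\,C_{\mathrm{succ}}\,y\,\Omega)\ \big(W_A\,(c\,\Omega\cdots\Omega)\,\Omega\big),\\
u&=W_I\ \big(\mathsf{Times}_k^\ell(\lambda y.\,C_{\mathrm{eq}}\,y\,\top)\ \Omega\big)\ \top .
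\end{aligned}$$
These terms have order at most $r$ and can be written in polynomial time.

Split a word of length $D$ into blocks of length $\ell$:
$$X_0\,Y_0^{\mathrm{rev}}\,X_1\,Y_1^{\mathrm{rev}}\cdots X_{\Theta-1}\,Y_{\Theta-1}^{\mathrm{rev}}\,X_\Theta .$$

- This word is a $c$-node of $\mathrm{nf}(t)$ if and only if each $Y_i$ is the successor of $X_i$ and $X_\Theta=A$. No longer word is a $c$-node of $\mathrm{nf}(t)$.
- It fails to be a $c$-node of $\mathrm{nf}(u)$ if and only if $X_0=I$ and $X_{i+1}=Y_i$ for all $i<\Theta$. Every shorter word is a $c$-node of $\mathrm{nf}(u)$.

Therefore $t\not\sqsubseteq u$ if and only if $M$ goes from $I$ to $A$ in $\Theta$ steps. Equivalently, $t\sqsubseteq u$ if and only if $w\in L$. ∎

## Appendix F. Proof of Corollary VII.1

By the space hierarchy theorem, some language $L$ is decidable in space $\exp_{r-3}(n^2)$ but not in space $O(\exp_{r-3}(n))$. Theorem IV.2 reduces $L$ to $\mathrm{Conv}_r$ in time $n^c$, for some $c$ and all large $n$. An algorithm as in the first point, with $\varepsilon=1/c$, would decide $L$ in space $O(\exp_{r-3}(n))$, a contradiction.

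For the second point, Terui's theorem places Boolean evaluation at order $r'\ge2$ in $(\lfloor r'/2\rfloor-1)$-EXPSPACE. Theorem IV.2 and the hierarchy theorem force $\lfloor r'/2\rfloor-1\ge r-3$, that is, $r'\ge2r-4$. Orders below two are included in order two. ∎
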